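\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\di}{div}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
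\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\dg}[2]{\langle #1,#2\rangle}

\title[The semigroup of integrally closed ideals]{The semigroup of integrally closed ideals of a normal singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complete normal local domain of dimension at least three is determined by the abstract semigroup of its integrally closed $\m$-primary ideals. In fact, every isomorphism of such semigroups comes from a unique isomorphism of rings, in any characteristic. We also prove that the $p_g$-ideals of a normal surface singularity form a Krull monoid, and we determine exactly what this monoid remembers.
\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\m)$ be an excellent normal local domain of dimension at least two. Its integrally closed $\m$-primary ideals, together with the unit ideal, form a semigroup $S(A)$ under the product $I*J=\ol{IJ}$. Zariski \cite{Za} showed that $S(A)$ is free when $A$ is regular of dimension two. Lipman \cite{Li69} extended the theory to rational surface singularities. His work, and that of G\"ohner \cite{Go} and Cutkosky \cite{Cu}, ties unique and almost unique factorization in $S(A)$ to the class group of the completion $\hat A$. For surface singularities that need not be rational, Okuma, Watanabe and Yoshida \cite{OWY} singled out a well-behaved subsemigroup $P(A)$, made of the $p_g$-ideals and the unit ideal. Okuma \cite[\S1]{Ok} asked how the properties of the singularity are encoded in this semigroup.

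Much less is known in higher dimension. Unique factorization fails already in $k[[x,y,z]]$, where
\[
(x,y,z)(x^3,y^3,z^3,xy,xz,yz)=(x^2,y,z)(x,y^2,z)(x,y,z^2)
\]
(see \cite[(0.1)]{Li88}). The structure theorems that are available concern special classes, such as finitely supported or monomial ideals \cite{Li88}, \cite{HKT}, \cite{Le}.

We answer Okuma's question for the abstract semigroup $P(A)$, and we answer the same question for $S(A)$ in every higher dimension. There the relations among ideals turn out to encode the whole ring.

\begin{introthm}\label{t:main}
Let $A$ and $B$ be complete Noetherian normal local domains with $\dim A\ge 3$ and $\dim B\ge 2$. For every isomorphism of semigroups $\Phi\colon S(A)\to S(B)$ there is a unique isomorphism of rings $\sigma\colon A\to B$ such that $\Phi(I)=\sigma(I)$ for all $I\in S(A)$.
\end{introthm}

The map $\Phi$ is not assumed to respect inclusions, colengths or multiplicities. The residue fields are arbitrary, and mixed characteristic is allowed. So every permutation of the simple ideals of $k[[x,y]]$ extends to an automorphism of Zariski's semigroup, whereas the automorphisms of $S(k[[x,y,z]])$ are exactly those of the ring.

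For a normal surface singularity $A$ (see \S\ref{s:surf}), let $\Pi(A)\subset \Cl(\hat A)$ be the set of classes of height one primes of $\hat A$.

\begin{introthm}\label{t:surf}
Let $A$ and $B$ be normal surface singularities.

{\rm (1)} $P(A)$ is a Krull monoid with class group $\Cl(\hat A)$. Its prime divisors are the Rees valuations of $p_g$-ideals.

{\rm (2)} $P(A)\cong P(B)$ if and only if the residue fields have the same cardinality and some isomorphism of groups $\Cl(\hat A)\to\Cl(\hat B)$ maps $\Pi(A)$ onto $\Pi(B)$.
\end{introthm}

It follows that $P(A)$ does not determine the geometric genus, even for elliptic singularities (Example~\ref{ex:ell}).

The closest relatives of Theorem~\ref{t:main} that we know are the reconstruction theorems of Koll\'ar, Lieblich, Olsson and Sawin \cite{KLOS}, which recover a proper normal variety from its subvarieties and linear equivalence. From that paper and from Bogomolov--Tschinkel \cite{BT} we borrow the idea of recognizing enough pencils and then applying the fundamental theorem of projective geometry. In our situation no incidence relation is given, and the main new step is to extract one from the product. For the general isomorphism problem for semigroups of ideals, see \cite{GT}.

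Section~\ref{s:pre} sets up cycles on normalized blowing-ups and collects the commutative algebra we need. In Section~\ref{s:incl} we show that the product of ideals determines their inclusions. In Section~\ref{s:ring} we recover the ring and prove Theorem~\ref{t:main}. Section~\ref{s:surf} contains the proof of Theorem~\ref{t:surf} and examples.

\section{Preliminaries}\label{s:pre}

An $\m$-primary ideal is integrally closed exactly when its extension to $\hat A$ is, so $S(A)=S(\hat A)$. Unless stated otherwise, $(A,\m,k)$ and $(B,\n)$ are complete Noetherian normal local domains of dimension at least two, and $d=\dim A$.

\subsection{Models and cycles}
For $I\in S(A)$ with $I\ne A$, let $X_I$ be the normalized blowing-up of $I$. We call such a scheme $X$ a {\em model}. Its reduced closed fiber $E_X$ contains all closed points of $X$. Each component $F$ of $E_X$ is projective of dimension $d-1$ over $k$ and defines a valuation $v_F$. The model $X_{I*J}$ is the normalized blowing-up of $X_I$ along $J$, so any two models are dominated by a third.

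A {\em cycle} is a Cartier divisor on a model $X$ with support in $E_X$. We identify a cycle with its pull-backs, as is usual for b-divisors (cf.\ \cite{BFF}). The cycles then form a group $G(A)$. Define $Z_I$ by $I\cO_{X_I}=\cO_{X_I}(-Z_I)$, and put $Z_A=0$. Then $-Z_I$ is ample on $X_I$, and
\[
I=H^0(\cO(-Z_I)),\qquad Z_{I*J}=Z_I+Z_J,\qquad J\subset I\iff Z_J\ge Z_I .
\]
We regard $S(A)$ as a subsemigroup of $G(A)$. It consists of the effective cycles $D$ such that $\cO(-D)$ is generated by global sections. If $D$ is a cycle on $X_I$, then $D+nZ_I\in S(A)$ for $n\gg0$. Hence $G(A)$ is the group of differences of $S(A)$.

\begin{lem}\label{l:ample}
Let $X$ be a model dominating $X_I$, and let $D$ be a cycle on $X$. If $-D$ is ample on the fibers of $X\to X_I$ over closed points, then $r(D+nZ_I)\in S(A)$ for some $r,n\ge1$.
\end{lem}
\begin{proof}
Ampleness on fibers is an open condition, so $-D$ is ample over $X_I$. For $n\gg 0$ the cycle $D+nZ_I$ is therefore effective, and its negative is ample.
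\end{proof}

A {\em curve} on $X$ is a one-dimensional integral closed subscheme $C\subset E_X$. For a cycle $D$ on $X$ we put
\[
\dg DC=\deg_k\cO_X(-D)|_C .
\]
Thus $\dg{Z_I}C\ge0$, with equality exactly when $C$ maps to a point of $X_I$. Every curve on $X$ is the image of a curve on any higher model, and passing to that curve multiplies all the numbers $\dg DC$ by one positive integer. On a curve contracted in $X$ these numbers vanish. So in a statement about finitely many cycles we let $C$ run over the curves on any model carrying all of them.

Let $\fc\subset\cO_{X_I}$ be a coherent ideal whose zero set $V(\fc)$ lies in the closed fiber. For $n\gg0$ the sheaf $I^n\fc$ is generated by an $\m$-primary ideal of $A$. Let $J$ be the integral closure of that ideal. On $X=X_{I*J}$ we have $\fc\cO_X=\cO_X(-D(\fc))$, where $D(\fc)=Z_J-nZ_I$.

\begin{defn}
We call $D(\fc)$ a {\em point cycle over $I$} if $V(\fc)$ is finite and nonempty. For a closed point $y\in X_I$ with ideal $\m_y$, we write $D_y=D(\m_y)$.
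\end{defn}

A point cycle is effective, and its support is the inverse image of $V(\fc)$. Let $C$ be a curve with image $\pi(C)$ in $X_I$. Then
\begin{equation}\label{e:sign}
\dg{D(\fc)}C\ \begin{cases}
\ge0&\text{if $\pi(C)$ is a point,}\\
=0&\text{if $\pi(C)$ is a curve disjoint from $V(\fc)$,}\\
<0&\text{if $\pi(C)$ is a curve meeting $V(\fc)$.}
\end{cases}
\end{equation}

\subsection{Approximation and parameters}
For an ideal $\fa\subset A$, put $[\fa]_n=\ol{\fa+\m^n}$. We use the following known facts, for $A$ and for $B$.

\begin{prop}\label{p:known}
\begin{enumerate}
\item $\ol{\fa}=\bigcap_n[\fa]_n$ \cite[6.8.5]{HS}.
\item {\rm (Chevalley)} If $\fb_1\supset\fb_2\supset\cdots$ are ideals with intersection $\fb$, then for each $n$ we have $\fb_m\subset\fb+\m^n$ for $m\gg0$.
\item There is $c\neq0$ such that $c\,((x,y):z)\subset(x,y)$ whenever $x,y,z$ is part of a system of parameters \cite[8.1.1 and 8.1.4]{BH}.
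\item {\rm (Cohen--Gabber)} If $A$ has characteristic $p>0$, it is finite and generically separable over a subring $k[[t_1,\dots,t_d]]$, for a suitable coefficient field $k$ \cite{KS}.
\end{enumerate}
\end{prop}

The next lemma is a weak local Bertini theorem.

\begin{lem}\label{l:bertini}
Assume $d\ge3$. Let $f,g\in\m$, $0\ne w\in A$ and $N\ge2$. There are $f_1\in f+\m^N$ and $g_1\in g+\m^N$ such that every minimal prime $\fp$ of $(f_1,g_1)$ has height two and satisfies $w\notin\fp$ and $(f_1,g_1)A_\fp=\fp A_\fp$.
\end{lem}
\begin{proof}
We first find a regular local subring $\Lambda$ over which $A$ is finite and generically separable, with regular parameters $x_1,\dots,x_d$ such that $x_1\in f+\m^N$ and $x_2\in g+\m^N$. Prime avoidance for cosets gives a system of parameters of $A$ with these two properties. In mixed characteristic we can also take $x_3$ to be the residue characteristic. If $A$ has characteristic zero, Cohen's structure theorem now gives $\Lambda$.

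Suppose that $A$ has characteristic $p>0$, and take $k$ and the $t_j$ from Proposition~\ref{p:known}~(4). Let $\Omega$ be the module of continuous differentials of $A$ over $k$, tensored with the fraction field. For a system of parameters $y$, the ring $A$ is generically separable over $k[[y]]$ if and only if the $dy_j$ span $\Omega$. Write $dx_j=\sum_i a_{ji}\,dt_i$. Choose $m\ge N$ prime to $p$ with $\m^m\subset\m(x_1,\dots,x_d)$. For $\epsilon_j\in\{0,1\}$ the elements $y_j=x_j+\epsilon_jt_j^m$ form a system of parameters. The polynomial $\det(a_{ji}+\epsilon_jmt_j^{m-1}\delta_{ij})$ has degree at most one in each $\epsilon_j$, and the coefficient of $\epsilon_1\cdots\epsilon_d$ is nonzero. So it is nonzero at some point of $\{0,1\}^d$. We replace $x$ by the corresponding $y$ and put $\Lambda=k[[x]]$.

Now choose $0\ne\Delta\in\Lambda\cap wA$ such that $A$ is unramified over $\Lambda$ outside $V(\Delta)$. The elements $x_1+x_3^a$ with $a\ge N$ generate distinct primes of $\Lambda$, so one of them, $f_1$, does not divide $\Delta$. The same argument in $\Lambda/(f_1)$ gives $g_1=x_2+x_3^b$ with $b\ge N$ such that the prime $\fq=(f_1,g_1)\Lambda$ does not contain $\Delta$. By going-down, the minimal primes of $\fq A$ lie over $\fq$. They have the required properties.
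\end{proof}

\section{Recovering inclusions}\label{s:incl}

Fix an isomorphism of semigroups $\Phi\colon S(A)\to S(B)$. It extends to an isomorphism $G(A)\to G(B)$. We write $I'$ and $D'$ for the images of $I$ and $D$. This section is devoted to the following theorem.

\begin{thm}\label{t:order}
Assume $\dim A\ge3$. Then $\dim B\ge3$, and $J\subset I$ if and only if $J'\subset I'$.
\end{thm}

We begin by showing that any curve can be contracted by itself after a modification at finitely many of its points. This makes every curve visible in the semigroup.

\begin{lem}\label{l:contr}
Let $C$ be a curve on $X=X_L$. There exist $I\in S(A)\setminus\{A\}$ and a curve $\tilde C$ on $X_{I*L}$ mapping birationally onto $C$, such that $\tilde C$ is the only curve contracted by $X_{I*L}\to X_I$.
\end{lem}
\begin{proof}
Put $\cL=L\cO_X$, and let $\mathcal I_C$ be the ideal of $C$. Choose $n\ge1$ such that $\mathcal I_C\cL^n$ is generated by its global sections, which form an $\m$-primary ideal $N$. Choose $t\in L$ generating $\cL$ at the generic point of $C$. Let $I$ be the integral closure of $I_0=NL+(t^{n+1})$.

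We have $I_0\cO_X=\cL^{n+1}$ outside a finite set of closed points of $C$. So $\pi\colon X_{I*L}\to X$ is an isomorphism outside that set. Let $\tilde C$ be the strict transform of $C$. The sheaf $\cO(-Z_I)$ is generated by $I_0$, and the sections in $NL$ vanish on $\tilde C$. Hence $t^{n+1}$ trivializes it on $\tilde C$, and $\dg{Z_I}{\tilde C}=0$.

Let $C_1$ be another curve on $X_{I*L}$. If $\pi(C_1)$ is a point, then $\dg{Z_I}{C_1}=\dg{Z_I+Z_L}{C_1}>0$. Otherwise $\pi(C_1)$ is a curve different from $C$, and some $u\in N$ generates $\cL^n$ at its generic point. Since $uL\subset I$, the element $u$ is a section of $\cO(Z_L-Z_I)$, and this section is nonzero on $C_1$. Therefore $\dg{Z_I}{C_1}\ge\dg{Z_L}{C_1}>0$.
\end{proof}

\begin{prop}\label{p:curves}
Let $D_1,\dots,D_s\in G(A)$, and let $C$ be a curve. There exist a curve $C'$ on a model of $B$ and a number $\lambda>0$ such that $\dg{D_i'}{C'}=\lambda\dg{D_i}C$ for all $i$.
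\end{prop}
\begin{proof}
Write $D_i=Z_{J_i}-Z_{K_i}$. After lifting $C$, we may assume that it lies on $X_L$, where $L$ is divisible in $S(A)$ by all $J_i$ and $K_i$. Then the $D_i'$ are cycles on $X_{L'}$. Take $I$ and $\tilde C$ from Lemma~\ref{l:contr}.

The morphism $X_{I'*L'}\to X_{I'}$ contracts some curve $C'$. For otherwise its closed fibers are finite, and Lemma~\ref{l:ample} gives $r(nZ_{I'}-Z_{L'})\in S(B)$. Then $r(nZ_I-Z_L)\in S(A)$, although $\dg{nZ_I-Z_L}{\tilde C}<0$. Note that $\dg{Z_{L'}}{C'}=\dg{Z_{I'}+Z_{L'}}{C'}>0$.

Let $D$ belong to the group generated by $Z_L$ and the $D_i$, and suppose $\dg DC>0$. Then $-D$ is ample on the closed fibers of $X_{I*L}\to X_I$, so $r(D+nZ_I)\in S(A)$ for some $r,n\ge 1$. Applying $\Phi$, we get $\dg{D'}{C'}\ge0$.

Put $T_i=\dg{Z_L}CD_i-\dg{D_i}CZ_L$. Since $\dg{T_i}C=0$, the last paragraph applies to $D=Z_L+mT_i$ for every $m\in\Z$. Hence $\dg{T_i'}{C'}=0$. This is the assertion, with $\lambda=\dg{Z_{L'}}{C'}/\dg{Z_L}C$.
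\end{proof}

\begin{defn}\label{d:N}
For $I\in S(A)\setminus\{A\}$, let $\cN(I)$ be the set of nonzero cycles $D$ such that
\begin{enumerate}
\item[(a)] $D+nZ_I\in S(A)$ for some $n\ge1$;
\item[(b)] $\dg DC\le0$ for every curve $C$ with $\dg{Z_I}C>0$.
\end{enumerate}
For $D_1,D_2\in\cN(I)$, write $D_1\preceq D_2$ if $\dg{D_1}C<0$ implies $\dg{D_2}C<0$. We call $D_1$ and $D_2$ {\em equivalent} if $D_1\preceq D_2\preceq D_1$.
\end{defn}

By Proposition~\ref{p:curves} for $\Phi$ and $\Phi^{-1}$, the map $\Phi$ induces an isomorphism of preordered sets $\cN(I)\to\cN(I')$. By \eqref{e:sign}, point cycles over $I$ belong to $\cN(I)$. If $d\ge3$, they satisfy
\begin{equation}\label{e:supp}
D(\fc_1)\preceq D(\fc_2)\iff V(\fc_1)\subset V(\fc_2).
\end{equation}
Indeed, if $y\in V(\fc_1)\setminus V(\fc_2)$, some hypersurface section of the closed fiber passes through $y$ and misses $V(\fc_2)$. Its dimension at $y$ is at least $d-2\ge1$, so it contains a curve through $y$. Now use \eqref{e:sign}.

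\begin{lem}\label{l:dich}
Assume $d\ge3$. If $D\in\cN(I)$ is not a point cycle over $I$, then $D_y\preceq D$ for infinitely many closed points $y\in X_I$.
\end{lem}
\begin{proof}
Write $D+nZ_I=Z_J$, and let $\pi\colon X=X_{I*J}\to Y=X_I$ be the natural morphism. Let $a/b$ be the minimum of $v_F(J)/v_F(I)$ over the components $F$ of $E_Y$, and suppose that it is attained at $F_0$.

{\em Case 1: $a/b<n$.} Since $Y$ is normal, $J^b\cO_Y\subset I^a\cO_Y$. So the cycle $W=bZ_J-aZ_I$ is effective. It does not contain the strict transform of $F_0$, and therefore $F_0\not\subset\pi(\supp W)$. Let $y$ be any closed point of $F_0\setminus\pi(\supp W)$. If $\dg{D_y}C<0$, the image of $C$ in $Y$ is a curve through $y$. Then $C$ is not contained in the support of $W$, so $\dg WC\le0$. This gives $\dg DC\le(a/b-n)\dg{Z_I}C<0$. Thus $D_y\preceq D$.

{\em Case 2: $a/b\ge n$.} Now $J\cO_Y=I^n\fc$ for an ideal $\fc\subset\cO_Y$, and $D=D(\fc)$ is effective. The set $V(\fc)$ is infinite, because $D$ is neither zero nor a point cycle. We derive a contradiction.

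Put $Z=Z_I+Z_J$, $M=-Z$ and $H=-Z_I$. Then $M$ is ample on $X$, and $H$ is the pull-back of an ample divisor on $Y$. Intersection of Cartier divisors is commutative \cite[Theorem 2.4 and \S20.1]{Fu}. Applied to $D$ and $Z$, this gives
\begin{equation}\label{e:comm}
\sum_F v_F(D)\,(H\cdot M^{d-2}\cdot F)=\sum_F v_F(Z)\,((-D)\cdot H\cdot M^{d-3}\cdot F),
\end{equation}
where $F$ runs over the components of $E_X$ and $v_F(D)$ is the coefficient of $F$ in $D$. If $\pi(F)$ is a point, both terms belonging to $F$ vanish. Otherwise $H\cdot M^{d-2}\cdot F>0$. Since $\pi(\supp D)=V(\fc)$ is infinite, the left side is positive.

Suppose that $\pi(F)$ is not a point, and let $m\ge1$. Cut a component of $F\otimes_k\ol k$ by $d-2$ general members of very ample multiples of $mH+M,M,\dots,M$. By Bertini's theorem the result is an irreducible curve, and $H$ has positive degree on it. Condition (b) applies to its image in $F$. Summing over the components, we obtain
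\[
(-D)\cdot(mH+M)\cdot M^{d-3}\cdot F\le0 .
\]
Divide by $m$ and let $m\to\infty$. We see that no term on the right of \eqref{e:comm} is positive, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:order}]
Let $I\ne A$. By \eqref{e:supp}, $\cN(I)$ has infinitely many equivalence classes, and hence so does $\cN(I')$. Suppose $\dim B=2$. By (a), if $D\in\cN(I')$ and $\dg DC<0$, then $C$ is the strict transform of one of the finitely many curves on $X_{I'}$. So there are only finitely many classes, a contradiction. Thus $\dim B\ge3$.

By Lemma~\ref{l:dich} and \eqref{e:supp}, an element $D\in\cN(I)$ which is not a point cycle has infinitely many classes below it. If instead $D=D(\fc)$ is a point cycle, the same two statements show that every $D_1\preceq D$ is a point cycle $D(\fc_1)$ with $V(\fc_1)\subset V(\fc)$. Then there are finitely many classes below $D$. This characterization of point cycles is preserved by $\Phi$. In particular, $\Phi$ maps point cycles to effective cycles.

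Let $J\subset I\ne A$. To prove $J'\subset I'$, we may add generators one at a time and assume $I=\ol{J+(f)}$. On $Y=X_I$ write $J\cO_Y=I\fc$. The element $f$ generates the ample sheaf $I\cO_Y$ at each point of the projective $k$-scheme $V(\fc)$. Hence $V(\fc)$ is finite, and $Z_J-Z_I=D(\fc)$ is zero or a point cycle. Therefore $Z_{J'}\ge Z_{I'}$, that is, $J'\subset I'$. The converse follows by using $\Phi^{-1}$.
\end{proof}

\section{Recovering the ring}\label{s:ring}

We keep $\Phi$ and assume $\dim A\ge3$. By Theorem~\ref{t:order}, $\Phi(\m)=\n$ and $\Phi(\ol{I+J})=\ol{I'+J'}$. Hence $\Phi([I]_n)=[I']_n$ for $I\in S(A)$.

\begin{lem}\label{l:ext}
$\Phi$ extends to a bijection $\fa\mapsto\fa'$ between the sets of all integrally closed ideals of $A$ and $B$. This bijection and its inverse preserve inclusions, the product $*$, prime ideals and principal ideals.
\end{lem}
\begin{proof}
Put $\fa'=\bigcap_m\Phi([\fa]_m)$. For $m\ge n$ we have $[\Phi([\fa]_m)]_n=\Phi([\fa]_n)$. So Chevalley's lemma gives
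\begin{equation}\label{e:trunc}
[\fa']_n=\Phi([\fa]_n).
\end{equation}
By Proposition~\ref{p:known}~(1), the same construction for $\Phi^{-1}$ gives the inverse map. Inclusions are preserved. So are products, because $[\fa*\fb]_n=[[\fa]_n*[\fb]_n]_n$.

A proper integrally closed ideal $\fp$ is prime if and only if $\fa*\fb\subset\fp$ implies $\fa\subset\fp$ or $\fb\subset\fp$. A nonzero integrally closed ideal $\fa$ is principal if and only if every integrally closed ideal contained in it has the form $\fa*\fb$. Necessity is clear. For sufficiency, take $0\ne f\in\fa$. By normality $fA$ is integrally closed, so $fA=\fa*\fb$. Then $\fa\fb$ is a reduction of $fA$, hence equal to it, and $\fa$ is invertible.
\end{proof}

For $f\in A$, let $f'$ denote a generator of $(fA)'$. It is defined up to a unit, and $(fg)'=f'g'$ up to a unit. Since primes correspond, so do heights and parts of systems of parameters. Fix $c\in B$ as in Proposition~\ref{p:known}~(3). The next result is a weak form of additivity.

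\begin{prop}\label{p:add}
For all $f,g\in A$ we have $c\,(f+g)'\in(f',g')B$.
\end{prop}
\begin{proof}
We may assume that $f,g\in\m$ and that $f$, $g$ and $f+g$ are nonzero. Choose $0\neq w\in A$ such that $B[1/w']$ is regular.

Suppose first that the pair $f,g$ itself satisfies the conclusion of Lemma~\ref{l:bertini}. The ideal $\ol{(f,g)}$ corresponds to $\ol{(f',g')}$. So the minimal primes of $(f',g')$ are the images $\fp'$ of the minimal primes $\fp$ of $(f,g)$, and each $B_{\fp'}$ is regular of dimension two. There is $s\notin\fp$ with $s\fp\subset(f,g)$. Then $s'\notin\fp'$ and $s'\fp'\subset\ol{(f',g')}$. The maximal ideal of a regular local ring has no proper reduction, so $(f',g')B_{\fp'}=\fp'B_{\fp'}$. This ideal contains $(f+g)'$. By prime avoidance there is $z\in\n$, outside all the $\fp'$, with $z(f+g)'\in(f',g')$. As $f',g',z$ is part of a system of parameters, the assertion follows from the choice of $c$.

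Next we show that $h\mapsto h'$ is continuous up to units. Let $0\ne h\in A$, and let $r$ be so large that $h'\notin[\n h']_r$. By Chevalley's lemma there is $m\ge r$ with $[h'B]_m\subset h'B+\n^r$. If $h_1\in h+\m^m$, then $[h_1'B]_m=[h'B]_m$ by \eqref{e:trunc}. Hence $h_1'\in uh'+\n^r$ for some $u\in B$. Here $u$ is a unit, since otherwise $h'\in[h_1'B]_m\subset[\n h']_r$.

For general $f,g$, approximate by pairs as in Lemma~\ref{l:bertini}, and apply continuity to $f$, $g$ and $f+g$. We get $c(f+g)'\in(f',g')+\n^r$ for all large $r$, which proves the assertion.
\end{proof}

We now follow the classical proof of the fundamental theorem of projective geometry. The role of a basis is played by high powers of three parameters, among which every linear relation has small coefficients.

\begin{prop}\label{p:hom}
There is a ring homomorphism $\sigma\colon A\to B$ such that $\sigma(a)B=a'B$ for all $a\in A$.
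\end{prop}
\begin{proof}
{\em Step 1: coordinates.} Let $x_1,x_2,x_3$ be part of a system of parameters of $A$, and fix $y_i=x_i'$. Consider families $(\zeta_\nu)$ in $B$ indexed by $\nu=(\nu_1,\nu_2,\nu_3)\in\Z_{>0}^3$. Call a family {\em null} if $\zeta_\nu\to0$ as $\min_i\nu_i\to\infty$. Let $R_0$ be the ring of all families modulo the null ones. It is torsion-free over $B$ by the Artin--Rees lemma. So it embeds in $R=R_0\otimes_BK$, where $K$ is the fraction field of $B$. Since principal ideals of $B$ are closed, $K\cap R_0=B$.

For $\ba=(a_1,a_2,a_3)\in A^3$, two applications of Proposition~\ref{p:add} give
\[
\Bigl(\sum_i a_ix_i^{\nu_i}\Bigr)'=\sum_i\xi_{i,\nu}\,y_i^{\nu_i},\qquad \xi_{i,\nu}\in c^{-2}a_i'B .
\]
The coefficients define a vector $\xi(\ba)\in R^3$. Suppose that $\sum_i\eta_{i,\nu}y_i^{\nu_i}=0$ for all $\nu$, where $\eta_{i,\nu}\in b^{-1}B$ for a fixed $b\ne0$. Then $cb\,\eta_{1,\nu}\in(y_2^{\nu_2},y_3^{\nu_3})$, and similarly for the other indices, so $\eta=0$ in $R^3$. We may therefore compare coefficients. It follows that $\xi(\ba)$ is well defined up to a unit of $R_0$, and that
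\begin{equation}\label{e:rules}
\begin{gathered}
R_0\xi(e_i)=R_0e_i,\qquad R_0\xi(a\ba)=a'R_0\xi(\ba),\\
c\,\xi(\ba+\bb)\in R_0\xi(\ba)+R_0\xi(\bb),
\end{gathered}
\end{equation}
where the $e_i$ are the standard basis vectors.

If $a_i=0$, then $\xi_i(\ba)=0$. If $a_i\ne0$, applying \eqref{e:rules} to $a_ie_i=\ba-\sum_{j\ne i}a_je_j$ gives $c^2a_i'\in R_0\xi_i(\ba)$. So in this case $\xi_i(\ba)$ is a unit of $R$, and
\begin{equation}\label{e:bound}
(\xi_i(\ba)/a_i')^{\pm1}\in c^{-2}R_0 .
\end{equation}

{\em Step 2: a homomorphism $A\to R$.} Put $\ell(\ba)=R\xi(\ba)$. Then $\ell(\ba+b\bb)\subset\ell(\ba)+\ell(\bb)$ for $b\in A$. Define maps $s,t\colon A\to R$ by
\[
\ell(1,a,0)=R(1,s(a),0),\qquad \ell(1,0,b)=R(1,0,t(b)).
\]
They vanish at $0$ and take unit values elsewhere. The module $\ell(1,a,b)$ lies in both $\ell(1,a,0)+Re_3$ and $\ell(1,0,b)+Re_2$, and $\ell(0,a,1)$ lies in $\ell(1,a,1)+Re_1$. Hence
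\begin{equation}\label{e:lines}
\ell(1,a,b)=R(1,s(a),t(b)),\qquad \ell(0,a,1)=R(0,s(a),t(1)).
\end{equation}
The identities $(1,a+b,b)=(1,a,0)+b(0,1,1)$ and $(1,ab,b)=e_1+b(0,a,1)$ now yield
\[
s(a+b)=s(a)+s(1)\frac{t(b)}{t(1)},\qquad s(ab)=s(a)\frac{t(b)}{t(1)} .
\]
Put $\sigma(a)=s(a)/s(1)$. The first equation with $a=0$ gives $\sigma(b)=t(b)/t(1)$. The two equations then say that $\sigma\colon A\to R$ is a ring homomorphism.

{\em Step 3: $\sigma(A)\subset K$.} Let $R^{(i)}\subset R$ be the subring of elements represented by families independent of $\nu_i$. Substituting another index $\nu_j$ for $\nu_i$ defines a ring retraction $R\to R^{(i)}$. So if an element of $R^{(i)}$ is a unit of $R$, its inverse lies in $R^{(i)}$. When $a_i=0$, we can choose $\xi(\ba)$ with entries in $R^{(i)}$. Thus $s(a)\in R^{(3)}$ and $t(a)\in R^{(2)}$, and $s(a)/t(1)\in R^{(1)}$ by \eqref{e:lines}. Dividing by the values at $a=1$, we see that $\sigma(a)$ lies in all three subrings.

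Hence, for some $0\ne b\in B$, the element $b\sigma(a)$ is represented by a family $(\zeta_\nu)$ in $B$ which, for each $i$, is independent of $\nu_i$ up to a null family. Changing one index at a time shows that this family is Cauchy. It converges in $B$, so $\sigma(a)\in K$.

{\em Step 4: integrality.} Let $a\ne0$ and $u=\sigma(a)/a'$. By \eqref{e:bound} we have $u^{\pm1}\in K\cap c^{-8}R_0=c^{-8}B$. The same bound for $a^m$ gives $u^{\pm m}\in c^{-8}B$ for all $m\ge1$. So $u$ and $u^{-1}$ are integral over $B$. Since $B$ is normal, $u$ is a unit of $B$.
\end{proof}

\begin{lem}\label{l:rigid}
A ring endomorphism $\theta$ of $A$ such that $\theta(a)A=aA$ for all $a\in A$ is the identity.
\end{lem}
\begin{proof}
For $a\ne0$ write $\theta(a)=u(a)a$. The map $u$ is multiplicative and takes unit values. If $x,y$ is a regular sequence, the equation $u(x+y)(x+y)=u(x)x+u(y)y$ gives $u(x)\equiv u(y)$ modulo $(x,y)$. Given $a\ne0$, choose $0\ne g\in\m$, and then $f\in\m$ outside the minimal primes of $ag$. By normality, $f^n,ag^n$ and $f^n,g^n$ are regular sequences. Hence $u(a)u(g^n)\equiv u(f^n)\equiv u(g^n)$ modulo $\m^n$ for all $n$, and $u(a)=1$.
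\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Proposition~\ref{p:hom}, applied to $\Phi$ and $\Phi^{-1}$, gives $\sigma\colon A\to B$ and $\tau\colon B\to A$. By Lemma~\ref{l:rigid}, $\tau\sigma$ and $\sigma\tau$ are identities. Since $a\in I$ if and only if $a'\in I'$, we have $\sigma(I)=\Phi(I)$. An automorphism of $A$ which fixes every element of $S(A)$ fixes every principal ideal, by Proposition~\ref{p:known}~(1). So uniqueness also follows from Lemma~\ref{l:rigid}.
\end{proof}

\begin{cor}
For excellent normal local domains $(A,\m)$ and $(B,\n)$ of dimension at least three, the following are equivalent.
\begin{enumerate}
\item $\hat A\cong\hat B$.
\item $S(A)\cong S(B)$.
\item The semigroups of all $\m$-primary ideals of $A$ and all $\n$-primary ideals of $B$, with the ordinary product, are isomorphic.
\end{enumerate}
\end{cor}
\begin{proof}
The completions are normal, so (2) implies (1) by Theorem~\ref{t:main}. Clearly (1) implies (3). Two $\m$-primary ideals $I,J$ have the same integral closure if and only if $IL=JL$ for some $\m$-primary ideal $L$; one can take a large power of $\ol I$. So (3) implies (2).
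\end{proof}

\section{What does the semigroup of $p_g$-ideals remember?}\label{s:surf}

As in \cite{Ok}, a {\em normal surface singularity} means an excellent normal local domain of dimension two with an algebraically closed coefficient field $k$. Let $I\in S(A)\setminus\{A\}$, and let $X$ be a resolution dominating $X_I$. Put $p_g(A)=h^1(\cO_X)$ and $q(I)=h^1(\cO_X(-Z_I))$. The ideal $I$ is a {\em $p_g$-ideal} if $q(I)=p_g(A)$. Products of $p_g$-ideals are $p_g$-ideals \cite[\S3]{OWY}. These notions are unchanged by completion, so we assume that $A$ is complete.

By \cite[Lemma 3.6 and Remark 3.8]{Ok}, for $n\gg0$ we have
\[
p_g(A)\ge q(I)\ge q(\ol{I^n})=p_g(A)-h^1(\cO_{X_I}).
\]
Therefore
\begin{equation}\label{e:pg}
I\text{ is a $p_g$-ideal}\iff H^1(\cO_{X_I})=0 .
\end{equation}
This allows us to use the following theorem.

\begin{thm}[Lipman {\cite[12.1]{Li69}}]\label{t:lip}
Let $Y$ be a model with $H^1(\cO_Y)=0$. An invertible sheaf on $Y$ is trivial if it has degree zero on every curve. It is generated by global sections if it has nonnegative degree on every curve.
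\end{thm}

Let $\cV$ be the set of Rees valuations of $p_g$-ideals. So each $v\in\cV$ corresponds to a curve $E_v$ on $Y=X_I$ for some $p_g$-ideal $I$. Call a closed point $y\in E_v$ {\em general} if $Y$ and $E_Y$ are regular at $y$. Since $A$ is complete, there is a prime divisor $\gamma_v$ on $Y$ which meets $E_Y$ only at $y$, and transversally. We call it a {\em curvette} of $v$.

Let $\cl(v)\in\Pi(A)$ be the class of the image of $\gamma_v$ in $\Spec A$. By Theorem~\ref{t:lip} it does not depend on the curvette. Nor does it depend on $I$: if $J$ is another choice, then $X_{I*J}\to X_I$ and $X_{I*J}\to X_J$ are isomorphisms near the generic point of $E_v$.

Let $\mathcal F$ be the free commutative monoid on $\cV$. We define a homomorphism
\[
\partial\colon P(A)\to\mathcal F,\qquad \partial I=\sum_v\dg{Z_I}{E_v}\,v ,
\]
where $v$ runs over the Rees valuations of $I$.

\begin{prop}\label{p:div}
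The map $\partial$ is injective. Its image consists of the elements $\sum n_vv$ such that $\sum n_v\cl(v)=0$ in $\Cl(A)$.
\end{prop}
\begin{proof}
If $\partial I=\partial J$, then $Z_I-Z_J$ is the divisor of a function on $X_{I*J}$, by Theorem~\ref{t:lip}. This function has neither zeros nor poles on $\Spec A$. So it is a unit, and $I=J$.

If $\partial I=\sum n_vv$, then $Z_I+\sum n_v\gamma_v$ has degree zero on every curve of $X_I$. Hence it is principal, and $\sum n_v\cl(v)=0$.

Conversely, let $\sum n_vv\ne0$ satisfy this condition. Taking a product, choose a $p_g$-ideal $I$ such that all $E_v$ with $n_v>0$ appear on $Y=X_I$. There is $f\in A$ with $\di_Y(f)=Z+\sum n_v\gamma_v$, where $Z$ is an effective cycle. We have $\dg Z{E_v}=n_v\ge0$ for every curve $E_v$ on $Y$. By Theorem~\ref{t:lip}, $Z=Z_J$ for some $J\in S(A)$. Since $Y$ dominates $X_J$, we have $H^1(\cO_{X_J})\subset H^1(\cO_Y)=0$. So $J$ is a $p_g$-ideal by \eqref{e:pg}, and $\partial J=\sum n_vv$.
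\end{proof}

\begin{lem}\label{l:count}
For every $\kappa\in\Pi(A)$, the set of $v\in\cV$ with $\cl(v)=\kappa$ has the cardinality of $k$.
\end{lem}
\begin{proof}
To find one such $v$, we use the construction of $p_g$-ideals in \cite[\S4]{OWY}. Let $\kappa$ be the class of a height one prime $\fp$, and let $0\ne f\in\fp$. Take a regular model $X$ on which $\di_X(f)=Z+H$ has simple normal crossing support, where $Z$ is the exceptional part. Take a cycle $W\ge0$ with $h^1(\cO_W)=p_g(A)$.

Let $b$ be the blowing-up of a point of $H\cap W$, with exceptional curve $F$. The cycle $b^*W-F$ again has $h^1=p_g(A)$, by \cite[Lemma 4.3]{OWY}. Its coefficient along the curve meeting that branch of $H$ has dropped by one. Repeating this, we may assume $H\cap W=\emptyset$. Then
\[
h^1(\cO_X(-Z))\ge h^1(\cO_W(-Z))=h^1(\cO_W)=p_g(A).
\]
The sheaf $\cO_X(-Z)$ has no fixed component. By \cite[Theorem 3.1]{OWY}, equality holds and the sheaf is generated by global sections. So $Z=Z_I$ for a $p_g$-ideal $I$. No curve meeting $H$ is contracted in $X_I$. Hence the strict transform of $V(\fp)$ is a curvette of some $v\in\cV$, and $\cl(v)=\kappa$.

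Now blow up a general point of $E_v\subset X_I$. The result is a model with $H^1(\cO)=0$, so the new valuation lies in $\cV$. Its curvettes map to curvettes of $v$, so it has class $\kappa$. This gives at least $|k|$ valuations. On the other hand $|\cV|\le|k|$, because every element of $\cV$ appears after finitely many point blowing-ups of a fixed resolution.
\end{proof}

Recall that a {\em divisor theory} is a homomorphism to a free commutative monoid which reflects divisibility, and such that every basis element is a greatest common divisor of finitely many elements of the image. A cancellative monoid with a divisor theory is a {\em Krull monoid}. Its divisor theory is unique up to isomorphism \cite[\S2.4]{GH}.

\begin{proof}[Proof of Theorem~\ref{t:surf}]
By Proposition~\ref{p:div}, $\partial$ reflects divisibility. Each $v\in\cV$ occurs in some $\partial I=v+v_1+\dots+v_r$. By Lemma~\ref{l:count}, we can replace the $v_i$ by valuations of the same classes which do not occur in $\partial I$. This gives a second element of the image, whose greatest common divisor with $\partial I$ is $v$. So $\partial$ is a divisor theory.

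The map $\cl\colon\Z^{(\cV)}\to\Cl(A)$ is surjective by Lemma~\ref{l:count}. An element of its kernel becomes effective after adding a suitable $\partial I$. So the kernel is generated by $\partial(P(A))$, and (1) follows.

By uniqueness of divisor theories, an isomorphism $P(A)\cong P(B)$ induces a bijection of prime divisors and a compatible isomorphism of class groups. With Lemma~\ref{l:count}, this gives the conditions in (2). Conversely, under those conditions Lemma~\ref{l:count} provides a bijection of prime divisors compatible with the classes. By Proposition~\ref{p:div} it restricts to an isomorphism $P(A)\cong P(B)$.
\end{proof}

\begin{ex}
The rings $\C[[x,y]]$ and $\C[[x,y,z]]/(x^2+y^3+z^5)$ are rational and factorial. For both of them, $S(A)=P(A)$ is free on a set of cardinality $|\C|$, as is known from \cite{Za} and \cite{Li69}. So the bound on the dimension in Theorem~\ref{t:main} cannot be lowered.
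\end{ex}

\begin{ex}\label{ex:ell}
For $m\ge1$, let $A_m=\C[[x,y,z]]/(x^2+y^3+z^{6m+1})$. This is an elliptic singularity with $p_g(A_m)=m$. The exceptional set of a good resolution $X$ is a tree of rational curves with unimodular intersection matrix. Hence $\Cl(A_m)\cong H^1(\cO_X)\cong\C^m$ (cf.\ \cite{Mu}).

We claim that $\Pi(A_m)=\Cl(A_m)$. The same equation defines a projective cubic $T$ over $\C[[z]]$. Its generic fiber is an elliptic curve with origin $O$ at infinity, and $A_m$ is the completed local ring of $T$ at the cusp of the closed fiber. The prime $zA_m$ represents the zero class. For any other height one prime $\fp$, the ring $A_m/\fp$ is finite over $\C[[z]]$, so $\fp$ comes from a horizontal divisor on $T$. By Riemann--Roch, every divisor on the generic fiber is linearly equivalent to $Q+nO$ for a rational point $Q$ and an integer $n$. The closure of $O$ misses the cusp. So every nonzero class of $A_m$ is represented by a section through the cusp, which proves the claim.

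Since $\C^m\cong\C$ as abstract groups, Theorem~\ref{t:surf} shows that all the semigroups $P(A_m)$ are isomorphic, although the geometric genera are different.
\end{ex}

\begin{prob}
For a normal surface singularity $A$, does the larger semigroup $S(A)$ determine $p_g(A)$ and the normal reduction number of \cite{Ok}?
\end{prob}

\end{document}
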